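\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Heterogeneous delays make parents exactly synchronized, even under chaotic
evolution: Coupled logistic maps on Cayley trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusively coupled logistic maps on Cayley trees with heterogeneous
delays. Singh and Jalan observed numerically that such delays can phase
synchronize parent nodes whose children are not synchronized. We prove that
parents can synchronize exactly, at every coupling $\e>1/2$. Delays spread evenly
over $0,\dots,D-1$ stabilize a two-cluster state on trees of any height when
$D>(2\e/(2\e-1))^2$. This bound is sharp for odd $D$, and no homogeneous delay
stabilizes the state. For a large branch ratio, sibling parents that have the same
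spread delays and start near this state synchronize exponentially fast, whatever
the rest of the tree does. Their children are lag synchronized. For $\e\ne3/4$ we
construct trees in which the common trajectories of such parents have positive
topological entropy, while children with different delays fail to synchronize
exactly. Unless the limiting motion is quasiperiodic, equality of the two lists of
delays is also necessary for these parents to synchronize.
\end{abstract}

\maketitle

\begin{quotation}
In a tree network a parent receives almost all of its input from its children, so
one expects two parents to agree only if their children do. Unequal delays change
this. Each child returns a copy of the parent's own past, and an average over
different pasts damps the parent's instability. Two parents damped in this way
forget their initial states and follow their common ancestor in exactly the same
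manner, even when that ancestor moves chaotically. This paper proves that the
mechanism works and determines how widely the delays have to be spread.
\end{quotation}

\section{Introduction}
The delays on the links of a coupled map network influence which nodes form
clusters~\cite{SJK,JS}. Singh and Jalan~\cite{SJ} simulated Cayley trees with two
delay values and reported two effects at strong coupling. First, parents become
phase synchronized although their children do not, which had not been seen for a
homogeneous delay~\cite{EPJ}. Second, siblings on the boundary pass from exact to
lag synchronization. They derived the lag at $\e=1$. The synchronization of the
parents rested on simulations and on the form of the difference equation, and we
know of no later stability proof.

Several ideas used below come from earlier work. Mart\'{\i} and Masoller~\cite{MM}
found states of globally coupled arrays in which every map follows a cycle of the
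isolated map, and computed their stability numerically for small arrays. Random
delays can also stabilize a steady state~\cite{MM2}. For a single map, Dmitrishin
{\it et al.}~\cite{DHKS,Fejer} proved that averaging over delays can stabilize
fixed points and 2-cycles. In particular, equal weights on $n$ delays stabilize a
fixed point with multiplier in $(-n,1)$, and our stability condition reduces to
theirs at $\e=1$. The reduction to one equation for each network eigenvalue is the
master stability method~\cite{PC}, recently extended to delayed networks with
heterogeneous degrees~\cite{BMM}. The role of round-trip delays is explained in
Ref.~\onlinecite{Luecken}. That copies of a stable subsystem agree under a common
input is the principle of the auxiliary system~\cite{ARS}, which has been applied
to delayed subnetworks~\cite{DHuys}.

In this paper we turn the observation of Ref.~\onlinecite{SJ} into a theorem and
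strengthen it from phase synchronization to exact synchronization.
Theorem~\ref{T1} gives an explicit stability threshold that does not depend on the
height of the tree. Theorem~\ref{T2}, the main result, shows that parents
synchronize exactly regardless of the rest of the network. Theorem~\ref{T3}
describes their children and gives a converse. Theorem~\ref{T4} shows that the
synchronized motion can be chaotic.

\section{Model}
We use the model of Ref.~\onlinecite{SJ},
\begin{equation}
x_i^{t+1}=\eb f(x_i^t)+\frac{\e}{k_i}\sum_jA_{ij}f(x_j^{t-\tau_{ij}}),
\label{cml}
\end{equation}
with $f(x)=4x(1-x)$, $x_i^t\in[0,1]$, $0<\e\le1$ and $\eb=1-\e$. Here $A$ is the
adjacency matrix of a Cayley tree of branch ratio $K\ge2$ and height $h$, and $k_i$
is the degree of node $i$. The delays $\tau_{ij}=\tau_{ji}$ are nonnegative
integers.

We reserve the word {\it parent} for an inner node whose children lie on the
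boundary. A parent and its $K$ children form a {\it family}, and the node above
the parent is the {\it grandparent}. The {\it list} of an inner node is the
multiset of the $K$ delays to its children. We write $p_\tau$ for the fraction of
the list equal to $\tau$, and
\[
\varphi(\zeta)=\sum_\tau p_\tau\zeta^\tau .
\]
The delay between a boundary node $j$ and its parent is $\tau_j$.

\section{Synchronization and synchronized clusters}
Nodes $i$ and $j$ are {\it exactly synchronized} if $x_i^t-x_j^t\to0$, and {\it lag
synchronized} with lag $\Delta$ if $x_i^{t+\Delta}-x_j^t\to0$. They are {\it phase
synchronized} if, after a transient, their local minima occur at the same
times~\cite{JA}. The fraction of links that join nodes of the same cluster is
$f_{intra}$.

The map $f$ has the repelling cycle
\[
o_t=\frac{5+(-1)^t\sqrt5}{8},
\]
with slopes $\alpha_t=f'(o_t)=-1-(-1)^t\sqrt5$, so that $\alpha_0\alpha_1=-4$. On a
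tree one can choose $\sigma_i\in\{0,1\}$ with
$\sigma_i+\sigma_j\equiv\tau_{ij}\pmod2$ on every link. Then
\begin{equation}
x_i^t=o_{t+\sigma_i}
\label{state}
\end{equation}
solves Eq.~(\ref{cml}), because $x_j^{t-\tau_{ij}}=x_i^t$ on every link, as in
Ref.~\onlinecite{MM}. We call this the {\it two-cluster state}. Even delays join
nodes of the same cluster, and odd delays join nodes of different clusters. The
state is {\it stable} if its linearization decays exponentially, in which case it
attracts all nearby orbits.

\section{Synchronized clusters in the Cayley tree networks}

\subsection{Stability of the two-cluster state}

\begin{theorem}\label{T1}
Suppose that all inner nodes have the same list. The height $h\ge1$ is arbitrary.

(a) If the state (\ref{state}) is stable, then $\e>1/2$, the list contains at least
two different delays, and
\begin{equation}
\varphi(-1)<\Big(\frac{2\e-1}{2\e}\Big)^2 .
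\label{nec}
\end{equation}

(b) Let $\e>1/2$, and let the list contain each of $0,1,\dots,D-1$ equally often.
The state is stable if
\begin{equation}
D>\Big(\frac{2\e}{2\e-1}\Big)^2 .
\label{D}
\end{equation}
For odd $D$ this condition is also necessary.
\end{theorem}

For example, $K=D=5$ suffices for $\e\ge0.91$, and $K=D=13$ for $\e\ge0.7$. Since
$f_{intra}=(1+\varphi(-1))/2$, inequality (\ref{nec}) shows that $f_{intra}<5/8$
whenever the state is stable.

\begin{proof}
{\it Characteristic equation.} The linearization about (\ref{state}) is
\[
\delta_i^{t+1}=\alpha_{t+\sigma_i}\Big[\eb\,\delta_i^t+
\frac{\e}{k_i}\sum_jA_{ij}\delta_j^{t-\tau_{ij}}\Big].
\]
Define $g_0=1$ and $g_{t+1}=\alpha_tg_t/(2\ii)$. This sequence has period two,
because $\alpha_0\alpha_1=(2\ii)^2$. The substitution
$\delta_i^t=g_{t+\sigma_i}\xi_i^t$ gives the same equation for $\xi$, with
$\alpha_{t+\sigma_i}$ replaced by the constant $2\ii$. Put $\beta=2\eb$ and
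$P(w)_{ij}=A_{ij}w^{\tau_{ij}}/k_i$. Looking for solutions proportional to
$w^{-t}$, we find that the state is stable if and only if
\[
\det\big[(1-\ii\beta w)I-2\ii\e wP(w)\big]\ne0\quad\text{for }|w|\le1 .
\]

To find the spectrum of $P(w)$, eliminate the nodes of $\mu I-P(w)$ from the
boundary upward. The determinant is the product of the pivots
\[
\pi_i=\mu-\sum_{j\text{ child of }i}\frac{w^{2\tau_{ij}}}{k_ik_j\pi_j}.
\]
By induction $\pi_i$ depends only on the generation of $i$, and the sum equals
$K\varphi(w^2)/(k_ik_j\pi_j)$. The matrix $\mu I-\sqrt{\varphi(w^2)}\,P(1)$ has the
same pivots. Hence the eigenvalues of $P(w)$ are $\nu\sqrt{\varphi(w^2)}$, where
$\nu$ runs over the eigenvalues of the random walk matrix $P(1)$.

These $\nu$ lie in $[-1,1]$ and are symmetric about zero, as the tree is bipartite.
They include $1$, and they include $0$, whose eigenvector is the difference of two
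boundary siblings. Pairing $\nu$ with $-\nu$, we see that the state is stable if and
only if
\begin{equation}
Q_\kappa(w)=(1-\ii\beta w)^2+4\e^2\kappa\,w^2\varphi(w^2)
\label{Q}
\end{equation}
has no zero in $|w|\le1$ for each $\kappa=\nu^2$.

{\it Part (a).} The condition on $Q_0$ is $\beta<1$, that is, $\e>1/2$. For real
$y$ the value $Q_1(-\ii y)=(1-\beta y)^2-4\e^2y^2\varphi(-y^2)$ is real, and it
equals $1$ at $y=0$. It must therefore be positive at $y=1$, which is (\ref{nec}).
A homogeneous delay $\tau=0$ violates (\ref{nec}). For a homogeneous delay
$\tau\ge1$, the polynomial $Q_1$ has constant term $1$ and leading coefficient
$4\e^2>1$, so it has a zero in $|w|<1$.

{\it Part (b).} For odd $D$ we have $\varphi(-1)=1/D$, so necessity follows from
(\ref{nec}). For sufficiency, note that $0\le\beta<1$ and that (\ref{D}) reads
$D>(2-\beta)^2/(1-\beta)^2$. In particular $D\ge5$. Since $Q_0$ has no zero in the
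closed disc, the argument principle reduces the claim to showing that $Q_\kappa$
has no zero on $|w|=1$ for $0<\kappa\le1$.

Suppose that $w=e^{\ii\theta}$ is such a zero. As
$Q_\kappa(-\bar w)=\overline{Q_\kappa(w)}$, we may take $|\theta|\le\pi/2$. Also
$\theta\ne0$, since $(1-\ii\beta)^2$ is not a negative real number. Write
$s=\sin\theta$, $B=1+\beta^2$ and
\[
1-\ii\beta w=\sqrt W\,e^{-\ii\gamma},\qquad W=B+2\beta s,
\]
where $0\le\gamma<\pi/2$ and $\tan\gamma=\beta\cos\theta/(1+\beta s)$. Summing the
geometric series in (\ref{Q}) gives
\[
(2-\beta)^2\kappa\,e^{\ii[(D+1)\theta+2\gamma]}\,\frac{\sin D\theta}{Ds}=-W .
\]
Hence $(D+1)\theta+2\gamma=n\pi$ for an integer $n$, and so
$(-1)^n\sin D\theta=-\sin(\theta+2\gamma)$. Moreover,
\[
W\sin(\theta+2\gamma)=\operatorname{Im}\big[w(1+\ii\beta\bar w)^2\big]=Bs+2\beta .
\]
Combining these identities, we obtain
\begin{equation}
DsW^2=\kappa(2-\beta)^2(Bs+2\beta).
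\label{cross}
\end{equation}

If $s<0$, then $B+2\beta/s\le(1-\beta)^2\le W$. Equation~(\ref{cross}) then gives
$D\le(2-\beta)^2/(1-\beta)^2$, a contradiction.

If $s>0$, then $n\ge1$ and $2\gamma\le\psi$, where
$\psi=2\arctan\beta\in[0,\pi/2)$. Thus $\theta\ge(\pi-\psi)/(D+1)$. Put $m=Ds$.
Using $D\ge5$, and $\sin x\ge3x/\pi$ on $[0,\pi/6]$, we get
\[
m\ge\frac52\Big(1-\frac\psi\pi\Big)\ge1+\cos\psi=\frac2B .
\]
The second inequality follows from the tangent line of the cosine at $\pi/3$, which
gives $\cos\psi\le1.41-0.86\,\psi$. Since $W^2\ge B^2+4\beta Bs$,
Eq.~(\ref{cross}) implies
\begin{equation}
mB^2-Bs\big[(2-\beta)^2-4\beta m\big]\le2\beta(2-\beta)^2 .
\label{ineq}
\end{equation}
If the bracket is not positive, the left side is at least $2B$. This contradicts
(\ref{ineq}), because
\[
B-\beta(2-\beta)^2=(1-2\beta)^2+\beta^2(1-\beta)>0 .
\]
If the bracket is positive, we use $s\le m/5$ and $m\ge2/B\ge2-\beta$. The left side
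of (\ref{ineq}) is then at least
\[
\frac{mB}5\big[(1+2\beta)^2+4\beta m\big]\ge\frac25(1+12\beta).
\]
This again contradicts (\ref{ineq}), because
\[
1+12\beta-5\beta(2-\beta)^2=(1-4\beta)^2+\beta^2(4-5\beta)>0 .
\]
Indeed, for $\beta\le4/5$ both terms are nonnegative and do not vanish together. For
$4/5<\beta<1$ the first exceeds $4$ and the second exceeds $-1$.
\end{proof}

\subsection{Exact synchronization of parent nodes}
We now drop every assumption on the tree outside the families under study. Fix
$\e>1/2$ and $D$ satisfying (\ref{D}). Given $\eta,r>0$, call the family of a parent
$b$ {\it prepared} if the following two conditions hold.
\begin{enumerate}
\item Its delays lie in $\{0,\dots,D-1\}$, and $\sum_{\tau<D}|p_\tau-1/D|\le\eta$.
\item For $-D<t\le0$ and all its children $j$, we have $|x_b^t-o_t|<r$ and
$|x_j^t-o_{t+\tau_j}|<r$.
\end{enumerate}
The second condition defines an open set of initial states.

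\begin{theorem}\label{T2}
There are $\eta,r,K_0>0$ and $q<1$, depending only on $\e$ and $D$, such that the
following holds for $K\ge K_0$ and $h\ge2$, whatever the delays and initial values
in the rest of the tree.

(a) A prepared family satisfies $|x_b^t-o_t|\le1/20$ and
$|x_j^t-o_{t+\tau_j}|\le1/20$ for all $t\ge0$. Hence all parents of prepared
families are phase synchronized, while children whose delays have opposite parity
never share a local minimum.

(b) Let $b$ and $c$ be parents of prepared families with the same grandparent $a$,
equal lists and $\tau_{ab}=\tau_{ac}$. Then
\[
|x_b^t-x_c^t|\le q^t\qquad(t\ge0).
\]
\end{theorem}

\begin{proof}
The rest of the tree acts on the family of $b$ only through
$u^t=f(x_a^{t-\tau_{ab}})$. We treat $u$ as an arbitrary sequence in $[0,1]$. Take
$\eta<1/D$, so that every delay $0,\dots,D-1$ occurs. Let $F_\tau^t$ be the mean of
$f(x_j^{t-\tau})$ over the children with delay $\tau$. The family obeys
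\begin{align}
x_b^{t+1}&=\eb f(x_b^t)+\frac\e D\sum_\tau F_\tau^t+E^t,\label{par}\\
x_j^{t+1}&=\eb f(x_j^t)+\e f(x_b^{t-\tau_j}),\label{leaf}
\end{align}
where
\[
E^t=\e\sum_\tau\Big(\frac{Kp_\tau}{K+1}-\frac1D\Big)F_\tau^t+\frac{\e u^t}{K+1}.
\]
Let $z^t$ collect the deviations of the family from the cycle at the times
$t-D+1,\dots,t$, and let $\|\cdot\|$ be the maximum norm. Write
\[
z^{t+1}=L_tz^t+G_t(z^t),
\]
where $L_t$ is the linearization of Eqs.~(\ref{par}) and (\ref{leaf}) with $E^t$
omitted.

We first bound the linear evolution uniformly in $K$. Average the deviations of the
children within each group of equal delay. Under $L_t$, the parent and the $D$ group
means obey the linearized equations of the tree with $h=1$ and branch ratio $D$,
whose delays are $0,\dots,D-1$. This system is stable by Theorem~\ref{T1}(b). The
difference between a child and its group mean is multiplied by $-4\eb^2$ every two
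steps, and $4\eb^2<1$. Therefore
\begin{equation}
\|L_{t+n-1}\cdots L_t\|\le Cq_0^n ,
\label{lin}
\end{equation}
with $C\ge1$ and $0<q_0<1$ depending only on $\e$ and $D$.

Next, $f(o_t+\delta)=o_{t+1}+\alpha_t\delta-4\delta^2$, and $|f'|\le4$ on $[0,1]$.
On the ball $\|z\|\le\rho$, with $\rho\le1/20$, it follows that
\[
\|G_t(0)\|\le\eta+\frac2K,\qquad \operatorname{Lip}G_t\le8\rho+4\eta+\frac4K .
\]
Introduce the norms $|z|_t=\sup_{n\ge0}q_0^{-n}\|L_{t+n-1}\cdots L_tz\|$. They satisfy
\[
\|z\|\le|z|_t\le C\|z\|,\qquad |L_tz|_{t+1}\le q_0|z|_t .
\]
Put $q=(1+q_0)/2$. Choose $\rho$ so small that $8C\rho\le(q-q_0)/2$ and, for later
use,
\begin{equation}
\eb^2(|\alpha_0|+8\rho)(|\alpha_1|+8\rho)<1 .
\label{rho}
\end{equation}
Then choose $\eta$ and $1/K_0$ so small that
\[
4C\Big(\eta+\frac1{K_0}\Big)\le\frac{q-q_0}2,\quad
C\Big(\eta+\frac2{K_0}\Big)\le(1-q)\rho .
\]
With these choices the map $L_t+G_t$ contracts distances on the ball $|z|_t\le\rho$
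by the factor $q$, and it sends $0$ to a point of norm at most $(1-q)\rho$. It
therefore maps this ball into the ball $|z|_{t+1}\le\rho$.

Take $r=\rho/C$. A prepared family starts in the ball and stays there. Its parent
thus has local minima exactly at odd $t$, and child $j$ has them exactly at odd
$t+\tau_j$. This proves (a).

In (b), label the children of $b$ and $c$ so that their delays match. Both families
receive the same $u$, so they are two orbits of the same sequence of contractions.
Their distance at time $t$ is at most $2\rho q^t$.
\end{proof}

If the delays are drawn independently and uniformly from $\{0,\dots,D-1\}$, then by
Hoeffding's inequality a given family satisfies the first condition of preparation
with probability at least $1-2De^{-2K\eta^2/D^2}$. Part (a) therefore also applies
to randomly assigned delays.

The proof gives synchronization for every common input $u$. At $\e=1$, no
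homogeneous delay $\tau$ has this property on any nonempty open set of initial
states, near the cycle or elsewhere. To see this, note that the values $X_n$ of a
parent at the times $n(2\tau+2)$ obey
\[
X_{n+1}=\frac{Kf(f(X_n))+u_n}{K+1}.
\]
For a dense set of $x_b^0$, the orbit under $f$ lands on the fixed point $3/4$. Take
such a value, and take $u_n=f(f(X_n))$ along the orbit of $b$. Then eventually
$X_n=u_n=3/4$, and the multiplier at this point is $4K/(K+1)>1$. The parent $c$ can
converge to it only by landing on it, which happens for at most countably many
$x_c^0$.

\section{Synchronization of boundary nodes}
We keep the constants of Theorem~\ref{T2}. A {\it limit trajectory} of $b$ is a
pointwise limit of the translates $(x_b^{t+t_n})_{t\in\mathbb Z}$ with
$t_n\to\infty$. Periodic sequences count as quasiperiodic.

\begin{theorem}\label{T3}
Let $j$ and $k$ be children in a prepared family with parent $b$, and put
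$\Delta=\tau_j-\tau_k$.

(a) The nodes $j$ and $k$ are lag synchronized with lag $\Delta$.

(b) If they are exactly synchronized, then $x_b^{t+\Delta}-x_b^t\to0$.

(c) Let $c$ be the parent of another prepared family with the same grandparent $a$
and $\tau_{ab}=\tau_{ac}$. If $b$ and $c$ have different lists and are exactly
synchronized, then every limit trajectory of $b$ is quasiperiodic.
\end{theorem}

\subsection{Lag synchronization}
Consider two sequences $y$ and $\tilde y$ that stay within $\rho$ of $o_t$ and solve
$y^{t+1}=\eb f(y^t)+\e v^t$ with inputs $v$ and $\tilde v$. Since $f$ is quadratic,
the difference $d^t=y^t-\tilde y^t$ obeys
\begin{equation}
d^{t+1}=\eb f'\Big(\frac{y^t+\tilde y^t}2\Big)d^t+\e(v^t-\tilde v^t).
\label{diff}
\end{equation}
By (\ref{rho}), the product of two successive coefficients of $d$ has modulus bounded
by a constant less than one. Hence $d^t\to0$ whenever $v^t-\tilde v^t\to0$.

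Let $y$ be a child of $b$ with zero delay. By Eq.~(\ref{leaf}), the shifted sequence
$x_j^{t+\tau_j}$ has the same input $f(x_b^t)$ as $y^t$, and it stays within $\rho$ of
$o_t$. Therefore
\begin{equation}
x_j^{t+\tau_j}-y^t\to0
\label{lag}
\end{equation}
for every child $j$. This proves Theorem~\ref{T3}(a).

\subsection{Obstructions to exact synchronization}
The intervals $[o_t-\rho,o_t+\rho]$ exclude $1/2$, so $f$ has a Lipschitz inverse on
each of them.

If $j$ and $k$ are exactly synchronized, then (\ref{lag}) gives
$y^{t+\Delta}-y^t\to0$, which forces $\Delta$ to be even. We also have
\begin{equation}
\e f(x_b^t)=y^{t+1}-\eb f(y^t).
\label{back}
\end{equation}
Inverting $f$ gives $x_b^{t+\Delta}-x_b^t\to0$, which is Theorem~\ref{T3}(b).

Now suppose that $x_b^t-x_c^t\to0$. By Eq.~(\ref{diff}), relation (\ref{lag}) also
holds for the children of $c$, with the same $y$. Subtract the equations of the two
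parents. The grandparent cancels, leaving
\[
\sum_\tau(p_\tau^b-p_\tau^c)\,f(y^{t-2\tau})\to0 .
\]
Given a limit trajectory of $b$, pass to a subsequence along which $t_n$ has fixed
parity and the translates of $y$ converge too. The limit of $f(y^t)$ is bounded on
$\mathbb Z$ and solves a linear recurrence with constant coefficients. The recurrence
is nontrivial because the lists differ. The limit is therefore a finite sum
$\sum_lc_l\lambda_l^t$ with $|\lambda_l|=1$. Inverting $f$, using (\ref{back}), and
inverting $f$ again expresses the limit trajectory as a continuous function of the
$\lambda_l^t$ and $(-1)^t$. It is thus quasiperiodic, which proves
Theorem~\ref{T3}(c).

\section{Chaotic evolution of synchronized parents}
Theorem~\ref{T2} allows the grandparent to behave in any way. We now show that chaos
generated elsewhere in the same tree does reach the synchronized parents.

\begin{theorem}\label{T4}
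Let $\e\in(1/2,1]$ with $\e\ne3/4$, let $D$ satisfy (\ref{D}), and let $K$ be
sufficiently large in terms of $\e$ and $D$. Let $h\ge2$, and let a grandparent $a$ be
joined to its $K$ children by a common delay $T$. Give two of the families below $a$
zero delays. Give the other $K-2$ one common list in $\{0,\dots,D-1\}$ with
$|p_\tau-1/D|\le1/K$. All remaining delays are arbitrary.

Then for every $\omega\in\{0,1\}^{\mathbb Z}$ there is an orbit of Eq.~(\ref{cml}),
defined for all $t\in\mathbb Z$, on which the $K-2$ families are prepared, their
parents coincide, and the common trajectory of these parents determines $\omega$.
These trajectories form a set of topological entropy at least $(\ln2)/3$ per time
step. If $(\omega_n)_{n\ge0}$ is not eventually periodic, then no two children of
these parents that have different delays are exactly synchronized.
\end{theorem}

These orbits lie in the open set of Theorem~\ref{T2}. The synchronization of the
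$K-2$ parents is therefore restored exponentially fast after any small perturbation
of the tree.

\begin{proof}
{\it A reference orbit.} Define binary digits by $e_{3n+1}=0$, $e_{3n+2}=\omega_n$ and
$e_{3n+3}=1$, and set
\[
\vartheta_t=\sum_{l\ge1}e_{t+l}2^{-l},\qquad \hat x_t=\sin^2(\pi\vartheta_t).
\]
Then $\hat x_{t+1}=f(\hat x_t)$. No three consecutive digits are equal, so
$\vartheta_t\in[1/8,7/8]$ and $\hat x_t\ge\sin^2(\pi/8)$. Applying this bound to
$f(\hat x_t)$ as well, we get $\hat x_t\in[0.14,0.97]$. The number $\vartheta_{3n}$
lies in $[1/8,3/16]$ if $\omega_n=0$ and in $[3/8,7/16]$ if $\omega_n=1$. Hence
\begin{equation}
\begin{aligned}
\hat x_{3n}&<0.31&&\text{if }\omega_n=0,\\
\hat x_{3n}&>0.85&&\text{if }\omega_n=1 .
\end{aligned}
\label{bits}
\end{equation}
The identity $|f'(x)|=2H(f(x))/H(x)$, where $H(x)=\sqrt{x(1-x)}$, shows that any
product of $l$ consecutive factors $|f'(\hat x_t)|$ lies between two positive
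absolute constants times $2^l$.

{\it Existence of the orbit.} We look for an orbit in which the $K-2$ families are
identical, with parent $x_b$. The two zero-delay families are also to be identical,
with parent $X$ and all children equal to $Y$. Let $\mathcal C_\omega$ be the set of
two-sided sequences of this form in which
\begin{enumerate}
\item $x_b^t$ and its children $x_j^t$ are within $K^{-3/4}$ of $o_t$ and
$o_{t+\tau_j}$, respectively;
\item $x_a^t$ is within $K^{-1/2}$ of $o_{t+T}$;
\item $X^t$ and $Y^t$ are within $K^{-1/2}$ of $\hat x_t$;
\item all other nodes take values in $[0,1]$.
\end{enumerate}
This set is convex, and it is compact in the product topology.

For each of the first three groups, write the equations for the deviations as a
linear part plus a remainder.

In group 1 the linear part is $L_t$. On $\mathcal C_\omega$ the remainder is at most
$4K^{-3/2}+(D+2)/K=o(K^{-3/4})$.

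In group 2 the equation is
\begin{equation}
x_a^{t+1}=\eb f(x_a^t)+\frac{\e}{k_a}\big[(K-2)f(x_b^{t-T})+S^t\big],
\label{grand}
\end{equation}
where $S^t=2f(X^{t-T})+v^t$. The term $v^t\in[0,1]$ is the input from the node above
$a$, and it is zero if $a$ is the root. The linear part is multiplication by
$\eb\alpha_{t+T}$, and the remainder is $O(K^{-3/4})=o(K^{-1/2})$.

In group 3 the equations are
\begin{align*}
X^{t+1}&=\eb f(X^t)+\e f(Y^t)+O(1/K),\\
Y^{t+1}&=\eb f(Y^t)+\e f(X^t).
\end{align*}
The linear part multiplies the sum of the two deviations by $f'(\hat x_t)$ and their
difference by $(1-2\e)f'(\hat x_t)$. The growth factors per step are $2$ and
$2(2\e-1)\ne1$. The remainder is $O(1/K)=o(K^{-1/2})$.

In each group the linear equation with a bounded forcing has a unique bounded
solution. It is obtained by summing the forcing over the past in contracting
directions and over the future in expanding ones. By (\ref{lin}), the inequality
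$4\eb^2<1$, and the bound on products of $|f'(\hat x_t)|$, the weights in these sums
decay geometrically, uniformly in $K$ and $\omega$.

Define a map on $\mathcal C_\omega$ as follows. In groups 1--3, replace the deviations
by the bounded solution forced by the current remainder. In group 4, replace each
$x_i^{t+1}$ by the right side of Eq.~(\ref{cml}). For large $K$, the remainder
estimates show that this map sends $\mathcal C_\omega$ into itself. It is continuous
in the product topology because the weights decay geometrically. By the
Schauder--Tychonoff theorem it has a fixed point, which is an orbit of
Eq.~(\ref{cml}). The $K-2$ families are prepared once $K^{-3/4}<r$ and $D/K\le\eta$.

{\it Recovering $\omega$.} On such an orbit the sequence $x_b$ determines the
children of $b$. Indeed, with equal inputs, the only solution of Eq.~(\ref{diff}) that
is bounded on $\mathbb Z$ is zero. The equation of $b$ then determines $f(x_a^t)$ for
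all $t$. This determines $x_a^t$, which lies on a known side of $1/2$, and
Eq.~(\ref{grand}) then determines $S^t$.

For large $K$ we have $|f(X^{3n-1})-\hat x_{3n}|\le0.01$. By (\ref{bits}),
$S^{3n-1+T}\le1.64$ if $\omega_n=0$, and $S^{3n-1+T}\ge1.68$ if $\omega_n=1$. Thus $x_b$
determines $\omega$.

{\it Entropy.} The pairs consisting of a sequence $\omega$ and an orbit in
$\mathcal C_\omega$ form a compact set. Hence the set $\mathcal X$ of the resulting
trajectories $x_b$ is compact. The map $x_b\mapsto\omega$ has a closed graph, so it is
continuous. It is onto, and it carries the shift of $\mathcal X$ by six time steps to
the shift of $\omega$ by two symbols. Entropy does not increase under a factor map, so
$\mathcal X$ has entropy at least $\ln4$ per six steps.

Finally, suppose that two children with different delays are exactly synchronized. As
the $K-2$ families are identical, we may take them to be siblings. By
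Theorem~\ref{T3}(b), $x_b^{t+6\Delta}-x_b^t\to0$ for some $\Delta\ne0$. The factor map
is uniformly continuous, so $\omega_{n+2\Delta}=\omega_n$ for all large $n$.
\end{proof}

\section{Results and discussion}
We have proved that heterogeneous delays can synchronize the parents of a Cayley tree
exactly, at every coupling $\e>1/2$, while their children stay apart. For the
underlying two-cluster state this range of couplings is optimal, and the threshold
(\ref{D}) is exact for odd $D$. Homogeneous delays never stabilize that state,
although they may support other stable states.

The results also identify what controls the synchronization of parents. Consider two
prepared families with the same grandparent and the same delay to it, and suppose
that one parent has a limit trajectory that is not quasiperiodic. By
Theorems~\ref{T2} and \ref{T3}, the parents are exactly synchronized if and only if
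their lists are equal. In that case their children fall into exactly $D$ clusters, one
for each delay value, and these clusters are time-shifted copies of each other.

The analysis has some limits. The families must start near the two-cluster state.
Theorem~\ref{T1} applies from $K=5$, but we have not evaluated the branch ratios
needed in Theorems~\ref{T2}--\ref{T4}. The chaos of Theorem~\ref{T4} is a small
modulation of the period-two motion. We have shown that it occurs inside the open set
on which the parents synchronize, not that almost every orbit in that set is chaotic.
Our construction uses at least five delay values, so the particular two-delay
patterns simulated in Ref.~\onlinecite{SJ} for $K=2$ and $K=4$ still await a rigorous
treatment.

\end{document}
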